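\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uE}{\underline{\mathcal{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pd}{\mathbb{P}^{1}_{d}}
\newcommand{\Ct}{{\sf C}^{\theta}}

\numberwithin{equation}{section}

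\begin{document}

\title[Elliptic helices and covers]{Elliptic helices and covers of noncommutative projective lines: existence and enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Nyman determined which pairs of simple bundles on an elliptic curve generate a two-periodic elliptic helix. We extend their criterion from complete linear systems to linear systems of any dimension, and from simple to semistable bundles. It follows that, for $d>2$, the noncommutative elliptic curve $\Ct$ covers the noncommutative projective line $\Pd$ exactly when $\theta$ is an irrational element of $\Q(\sqrt{d^2-4})$. We find all numerical types of covers and prove that every double cover comes from an elliptic helix. We also answer, for all $d$ and $\theta$, Chan and Nyman's question on the number of numerical classes of helices. The slope $\theta$ determines $d$, and there are at most two classes. Two classes occur for a given $d$ if and only if $p^2+q^2+dpq=d^2$ is solvable in positive integers.
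\end{abstract}

\maketitle

\section{Introduction}
We fix a smooth elliptic curve $X$ over an algebraically closed field $k$ of characteristic zero. A finite morphism $X\to\mathbb{P}^1$ is given by a pencil of sections of a line bundle, and it is a double cover precisely when the pencil is complete. Chan and Nyman \cite{CN1,CN2} developed a noncommutative version of the complete case. In it, the powers of the line bundle are replaced by a \emph{two-periodic elliptic helix}: a sequence $\uE=(\cE_i)_{i\in\Z}$ of simple bundles of increasing slope whose evaluation maps fit into exact sequences
\[
0\longrightarrow \cE_{i-1}\longrightarrow \Hom(\cE_i,\cE_{i+1})\otimes\cE_i\longrightarrow\cE_{i+1}\longrightarrow 0.
\]
The dimension $d$ of the Hom-space is independent of $i$, and we call it the \emph{width}. Their main theorem may be stated as follows.

\begin{theorem}[{\cite[Theorem 1.2]{CN2}}]\label{thm.CN}
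Let $\cE_{-1},\cE_0$ be simple bundles of increasing slope, with ranks $r_{-1},r_0$, and put $d=\dim\Hom(\cE_{-1},\cE_0)$. They extend to a two-periodic elliptic helix if and only if
\begin{equation}\label{eq.D}
dr_{-1}r_0-r_{-1}^2-r_0^2\geq 0.
\end{equation}
\end{theorem}

For $d>2$ the slopes of the $\cE_i$ tend, as $i\to-\infty$, to an irrational number $\theta\in K:=\Q(\sqrt{d^2-4})$, called the \emph{negative limit slope}. The helix then induces a double cover of Piontkovski's noncommutative line $\Pd$ \cite{Pi} by Polishchuk's noncommutative elliptic curve $\Ct$ \cite{Po}. Three problems are left open in \cite{CN2}: to count the helices with given $d$ and $\theta$, to classify all double covers, and to decide whether other values of $\theta$ can occur. In this paper we generalize Theorem~\ref{thm.CN} and solve these problems.

We begin by dropping completeness. A \emph{helix of width $d$} is a sequence with compatible exact sequences $0\to\cE_{i-1}\to\cE_i^{d}\to\cE_{i+1}\to0$, where the $d$ maps $\cE_i\to\cE_{i+1}$ need not span the Hom-space (Definition~\ref{def.helix}). Write $[\cE]=(\rk\cE,\deg\cE)$ for the class of $\cE$, write $\chi((r,e),(r',e'))=re'-er'$ for the Euler form, and let $c(v)$ be the greatest common divisor of the coordinates of $v\in\Z^2$.

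\begin{theorem}\label{thm.exist}
Let $d\geq2$. Suppose $v_{-1},v_0\in\Z^2$ have positive ranks $r_{-1},r_0$ and $h:=\chi(v_{-1},v_0)>0$. Define $v_i$ for $i\in\Z$ by $v_{i-1}+v_{i+1}=dv_i$. There is a helix of width $d$ consisting of semistable bundles $\cE_i$ with $[\cE_i]=v_i$ if and only if \eqref{eq.D} holds and
\begin{equation}\label{eq.content}
h\geq d\,c(v_i)\quad\text{for all }i.
\end{equation}
If $v_{-1}$ and $v_0$ are primitive, then $\cE_{-1}$ and $\cE_0$ may be any simple bundles in these classes.
\end{theorem}

The sequence $c(v_i)$ is periodic, so \eqref{eq.content} is a finite condition. It is automatic when $h=d$ and $v_{-1},v_0$ are primitive, and this special case is Theorem~\ref{thm.CN}. Semistability of a single kernel bundle of a general linear system is the subject of Butler's conjecture (see \cite{BBN}); here it must survive infinitely many mutations in both directions. To achieve this over countable fields, we reduce modulo a prime and apply a theorem of Hrushovski, an idea used by Amerik \cite{Am} for rational self-maps.

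Next we count elliptic helices. Two of them lie in the same \emph{numerical class} if their ranks and degrees agree after a shift of indices and a twist by a line bundle. For $d>2$, let $N(d,\theta)$ be the number of numerical classes of two-periodic elliptic helices of width $d$ and negative limit slope $\theta$. Question~1.4 of \cite{CN2} asks for this number, and \cite[Section 6]{CN2} treats the cases where the left side of \eqref{eq.D} is $d-2$, $2d-5$, $3d-10$ or $4d-17$. Put
\[
\alpha=\frac{d+\sqrt{d^2-4}}{2},
\]
and denote conjugation in a real quadratic field by a bar.

\begin{theorem}\label{thm.count}
Let $d>2$ and $\theta\in\mathbb{R}$.
\begin{enumerate}
\item We have $N(d,\theta)>0$ if and only if $\theta$ is $SL_2(\Z)$-equivalent to $d/(a-\alpha)$ for some $0<a<d$ prime to $d$, and $\theta<\bar\theta$. In this case $N(d,\theta)-1$ is the number of positive integer solutions $(p,q)$ of
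\begin{equation}\label{eq.markov}
p^2+q^2+dpq=d^2
\end{equation}
such that $d$ divides $p+aq$.
\item For each $\theta$, there is at most one $d>2$ with $N(d,\theta)>0$, and then $N(d,\theta)\leq2$.
\item There is a $\theta$ with $N(d,\theta)=2$ if and only if \eqref{eq.markov} has a solution in positive integers. The number of such $d\leq T$ is $\sqrt T+O_\varepsilon(T^{1/3+\varepsilon})$ for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

The closest earlier result comes from topology. The product of the transvections along two consecutive classes of an elliptic helix depends only on $d$ and $\theta$, and shifting the helix is a Hurwitz move. Degtyarev and Salepci \cite{DS} proved that a hyperbolic element of $PSL_2(\Z)$ has at most two Hurwitz classes of factorizations into two Dehn twists, and they described by cyclic words the elements having one or two. The bound $N(d,\theta)\le2$ for fixed $d$ can be deduced from their work, so we claim only a different, arithmetic proof of it. That proof rests on the Markov-type equation \eqref{eq.markov}, which also gives the rest of Theorem~\ref{thm.count}.

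Finally, we study covers without assuming that they come from elliptic helices. By a \emph{cover} $f\colon\Ct\to\Pd$ we mean a nonzero exact $k$-linear functor $f^*\colon\Pd\to\Ct$. We will see that it always has an exact right adjoint $f_*$. As in commutative geometry, we call $f$ a \emph{double cover} if the cokernel of $\cO\to f_*f^*\cO$ is a line bundle $\cO(m)$. Two covers are \emph{equivalent} if they differ by $k$-linear autoequivalences of $\Ct$ and $\Pd$. For irrational $\theta$, the function $\rk_\theta=\deg-\theta\rk$ identifies $\Z^2$ with $\Lambda=\Z+\Z\theta$, and we transport $\chi$ and $c$ to $\Lambda$.

\begin{theorem}\label{thm.covers}
Let $d>2$ and $\theta\in\mathbb{R}$. A cover $\Ct\to\Pd$ exists if and only if $\theta\in K\setminus\Q$. For such $\theta$ the following hold.
\begin{enumerate}
\item A real number $x>0$ equals $\rk_\theta f^*\cO$ for some cover $f$ if and only if $x,\alpha x\in\Lambda$ and $\chi(x,\alpha x)\geq d\,c(\alpha^ix)$ for all $i\in\Z$.
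\item The cover $f$ is a double cover if and only if $\chi(x,\alpha x)=d$.
\item If $\theta<\bar\theta$, then the double covers are exactly the covers induced by two-periodic elliptic helices, and they form $N(d,\theta)$ equivalence classes.
\end{enumerate}
\end{theorem}

The inequality $\theta<\bar\theta$ can always be arranged without changing $\Ct$ up to equivalence. Thus a noncommutative elliptic curve doubly covers at most one of the lines $\Pd$ with $d>2$, and it does so in at most two ways. For covers that are not double covers, we determine the numerical types but not the equivalence classes.

\medskip
\noindent{\it Notation and conventions:} An object is \emph{simple} if its endomorphism ring is $k$. Torsion sheaves are semistable of slope $+\infty$. Modules are graded right modules. For $d>2$ we use freely that $\bar\alpha=\alpha^{-1}=d-\alpha$ and $d-1<\alpha<d$.

\section{Definition and basic properties of helices of width $d$}

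\begin{definition}\label{def.helix}
A \emph{helix of width $d$} in a $k$-linear abelian category consists of objects $\cE_i$ and morphisms $t_1,\dots,t_d\colon\cE_i\to\cE_{i+1}$, for $i\in\Z$, such that all the sequences
\begin{equation}\label{eq.euler}
0\longrightarrow\cE_{i-1}\xrightarrow{(t_1,\dots,t_d)^{T}}\cE_i^{d}\xrightarrow{(t_1,\dots,t_d)}\cE_{i+1}\longrightarrow0
\end{equation}
are exact.
\end{definition}

\begin{remark}\label{rem.helix}
Taking kernels and cokernels shows that a helix is determined up to isomorphism by two consecutive terms and the $d$ maps between them. A two-periodic elliptic helix, with a basis of one of the spaces $\Hom(\cE_i,\cE_{i+1})$, is a helix in this sense. Indeed, consecutive Hom-spaces are dual \cite[Remark 2.4]{CN2}, and one takes dual bases.
\end{remark}

We recall the standard facts about $X$ that we need \cite{At,Mu}.
\begin{itemize}
\item Every object of $D^b(X)$ is a direct sum of shifts of semistable sheaves. If $\cE,\cF$ are semistable of increasing slope, then $\Hom(\cF,\cE)$ and $\Ext^1(\cE,\cF)$ vanish, and $\dim\Hom(\cE,\cF)=\chi([\cE],[\cF])$.
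\item A bundle is simple if and only if it is stable, and then its class is primitive. The stable bundles in a primitive class of positive rank have a fine moduli space, which the determinant identifies with a copy of $X$.
\item Every element of $SL_2(\Z)$ is induced on classes by a Fourier--Mukai autoequivalence of $D^b(X)$.
\end{itemize}

\begin{remark}\label{rem.shift}
Let $\cF,\cF'$ be simple objects of $D^b(X)$ of positive rank with $\Hom(\cF,\cF')\neq0$. Both are even shifts of stable bundles. As $X$ is a curve, the two shifts agree. So if one of them is a bundle, then so is the other.
\end{remark}

\begin{lemma}\label{lem.numerics}
In the notation of Theorem~\ref{thm.exist}, the following hold.
\begin{enumerate}
\item All the $v_i$ have positive rank if and only if \eqref{eq.D} holds.
\item For all $i$, we have $\chi(v_i,v_{i+1})=h$, so $c(v_i)$ divides $h$.
\item There are $b\geq2$ and $g\in SL_2(\Z)$ with $gv_i=v_{i+b}$ for all $i$. In particular, $c(v_i)$ is periodic.
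\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the computation in \cite[Section 3]{CN2}. If $d=2$, the ranks $r_i$ form an arithmetic progression, and \eqref{eq.D} says that it is constant. If $d>2$, then $r_i=A\alpha^i+B\alpha^{-i}$ with $A+B>0$, and the left side of \eqref{eq.D} is $(d^2-4)AB$.

Part (2) follows from the recursion. For (3), the linear map $v_i\mapsto v_{i+1}$ of $\Q^2$ has determinant one and preserves $L=\Z v_{-1}+\Z v_0$. It permutes the finitely many lattices containing $L$ with index $h$, so some power of it preserves $\Z^2$.
\end{proof}

When $h=d$, part (2) and the congruence $v_{i+1}\equiv-v_{i-1}\pmod d$ show that all $v_i$ are primitive as soon as $v_{-1}$ and $v_0$ are. This is why \eqref{eq.content} does not appear in Theorem~\ref{thm.CN}.

\section{Classification of semistable helices}
In this section we prove Theorem~\ref{thm.exist}. We first realize one mutation as a correspondence between irreducible varieties, and then find a point at which all the mutations are defined.

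\subsection{A single mutation}
Call a bundle \emph{split} if it is a direct sum of pairwise nonisomorphic stable bundles of the same slope. Let $v$ have positive rank. The $c(v)$-tuples of distinct stable bundles of class $v/c(v)$ form a smooth irreducible variety $Y_v$. Summing universal bundles gives a family of split bundles, hence a morphism
\[
Y_v\longrightarrow\Bun_v
\]
to the stack of all bundles of class $v$. This stack is smooth and irreducible. There are no extensions between distinct stable bundles of the same slope, so the Kodaira--Spencer map of the family is bijective. Hence the morphism is smooth, and split bundles form a dense open substack of $\Bun_v$.

\begin{lemma}\label{lem.onestep}
Assume \eqref{eq.D} and \eqref{eq.content}. For each $i$ there is an exact sequence $0\to\cE'\to\cE^d\to\cE''\to0$ in which $\cE',\cE,\cE''$ are split bundles of classes $v_{i-1},v_i,v_{i+1}$.
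\end{lemma}

\begin{proof}
Put $c=c(v_i)$ and choose $\gamma\in SL_2(\Z)$ with $\gamma v_i=(0,c)$. Then $\gamma v_{i-1}=(s,e)$ and $\gamma v_{i+1}=-(s,e-cd)$ for some $e$, where $s=h/c\geq d$.

Fix a set $Z$ of $c$ distinct points of $X$. Consider the stack of inclusions of bundles $\cB\subset\cA$ with $[\cA]=(s,e)$ and $\cA/\cB\cong\cO_Z^d$. Given $\cA$, such an inclusion is a choice of a $d$-dimensional quotient of each fibre of $\cA$ over $Z$. Given $\cB$, it is a choice of a $d$-dimensional subspace of each fibre of $\cB(Z)$ over $Z$. As $s\geq d$, the stack is irreducible and surjects onto both $\Bun_{(s,e)}$ and $\Bun_{(s,e-cd)}$. We may therefore choose the inclusion with $\cA$ and $\cB$ both split.

Apply an autoequivalence inducing $\gamma^{-1}$ to the triangle $\cA\to\cO_Z^d\to\cB[1]$. The simple summands of its terms are sent to objects of positive rank, by Lemma~\ref{lem.numerics}(1). Each simple summand of $\cA$ has a nonzero map to each $\cO_z$, which in turn has a nonzero map to each simple summand of $\cB[1]$. By Remark~\ref{rem.shift}, after an even shift all their images are stable bundles. The resulting triangle is the required exact sequence.
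\end{proof}

\subsection{Infinite orbits of correspondences}
We use the following theorem of Hrushovski \cite{Hr}, in the form proved in \cite[Theorem 0.1]{Va}. Let $s,s'\colon W\to V$ be dominant morphisms of geometrically irreducible varieties over a finite field $\F$, and let $\phi$ be the Frobenius endomorphism over $\F$. Then for $m\gg0$ there is $w\in W(\overline{\F})$ with $s'(w)=\phi^m(s(w))$.

\begin{lemma}\label{lem.chain}
Let $s,s'\colon W\to V$ be smooth morphisms of smooth irreducible $k$-varieties. There are points $w_n\in W(k)$, for $n\in\Z$, with $s'(w_n)=s(w_{n+1})$.
\end{lemma}

\begin{proof}
Spread the data out over a finitely generated subring $R\subset k$, so that $V$ and $W$ are smooth over $R$ with geometrically irreducible fibres and $s,s'$ remain smooth. Let $\F$ be the residue field of a maximal ideal of $R$. Over the finite field $\F$ the maps $s,s'$ are smooth, hence dominant. Take $w$ and $m$ as in Hrushovski's theorem. As $\phi$ is bijective on $\overline{\F}$-points, we can put $\bar w_n=\phi^{mn}(w)$ for all $n\in\Z$. These points satisfy $s'(\bar w_n)=s(\bar w_{n+1})$.

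By Chevalley's extension theorem, $R\to\overline{\F}$ extends to the residue map of a valuation ring $O$ of $k$. Since $k$ is algebraically closed, $O$ is henselian with residue field $\overline{\F}$. Lift $\bar w_0$ to $w_0\in W(O)$. Given $w_n$ with $n\geq0$, smoothness of $s$ lets us lift $\bar w_{n+1}$ to $w_{n+1}\in W(O)$ with $s(w_{n+1})=s'(w_n)$. Smoothness of $s'$ gives the lifts with negative index in the same way.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm.exist}]
Suppose the helix exists. Then \eqref{eq.D} holds by Lemma~\ref{lem.numerics}(1). Choose a stable subbundle $\cF\subset\cE_i$ of the same slope as $\cE_i$, so that $[\cF]=v_i/c(v_i)$. As $\Hom(\cF,\cE_{i-1})=0$, the sequence \eqref{eq.euler} embeds $\Hom(\cF,\cE_i)^d$ in $\Hom(\cF,\cE_{i+1})$. The latter space has dimension $h/c(v_i)$, which proves \eqref{eq.content}.

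Conversely, assume \eqref{eq.D} and \eqref{eq.content}. Take $b$ and $g$ from Lemma~\ref{lem.numerics}(3), and let $\Phi$ be a Fourier--Mukai autoequivalence inducing $g$. By Remark~\ref{rem.shift}, after an even shift, $\Phi$ takes the stable bundles of class $v_i/c(v_i)$ bijectively to those of class $v_{i+b}/c(v_{i+b})$, for every $i$. It commutes with base change, so it takes universal families to universal families. We choose the universal families for $v_b,v_{b+1}$ to be the transforms of those for $v_0,v_1$.

For $0\leq i\leq b$, let $V_i$ be the total space of the vector bundle on $Y_{v_i}\times Y_{v_{i+1}}$ with fibre $\Hom(\cE_i,\cE_{i+1})^d$. It is smooth and irreducible, and $\Phi$ induces an isomorphism $V_0\cong V_b$. For $1\leq i\leq b$, let
\[
W_i\subset V_{i-1}\times_{Y_{v_i}}V_i
\]
be the locally closed subscheme on which \eqref{eq.euler} is an exact sequence of bundles. It is nonempty by Lemma~\ref{lem.onestep}.

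Let $V_{i-1}^\circ\subset V_{i-1}$ be the open set where $\cE_{i-1}\to\cE_i^d$ is the inclusion of a subbundle. The cokernel defines a morphism $V_{i-1}^\circ\to\Bun_{v_{i+1}}$, and
\[
W_i\cong V_{i-1}^\circ\times_{\Bun_{v_{i+1}}}Y_{v_{i+1}}.
\]
Thus $W_i\to V_{i-1}$ is smooth. The same argument with kernels shows that $W_i\to V_i$ is smooth. Smooth maps are open and each $V_i$ is irreducible, so by induction
\[
W_1\times_{V_1}W_2\times_{V_2}\cdots\times_{V_{b-1}}W_b
\]
is nonempty and smooth over both $V_0$ and $V_b$.

Apply Lemma~\ref{lem.chain} to a connected component of this scheme and its two maps to $V_0\cong V_b$. Each $w_n$ is a segment $\cE_0,\dots,\cE_{b+1}$ of a helix. The last two terms of $\Phi^n(w_n)$, with the maps between them, are isomorphic to the first two terms of $\Phi^{n+1}(w_{n+1})$. These segments therefore join to form a helix of split bundles with classes $v_i$.

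For the last assertion we follow the proof of \cite[Proposition 1.5]{CN2}. Twists by $\operatorname{Pic}^0X$ and translations change $(\det\cE_{-1},\det\cE_0)$ through a homomorphism $X^2\to X^2$ given by an integer matrix of determinant $\pm h$. This homomorphism is surjective. So these operations act transitively on pairs of simple bundles of classes $v_{-1},v_0$, and they preserve semistable helices.
\end{proof}

\begin{example}
Let $d=3$, let $\cE_{-1}=\cO_X$, and let $\cE_0$ be a line bundle of degree $h\geq3$. The ranks $r_i$ are the Fibonacci numbers $1,2,5,13,\dots$ of odd index, and $c(v_i)=\gcd(r_i,h)$. So some net of sections of $\cE_0$ generates a semistable helix if and only if $h$ divides none of the numbers $2r_i$. This holds for $h=3,6,7,8,9$ and fails for $h=4,5,10$. Theorem~\ref{thm.CN} covers only $h=3$.
\end{example}

\section{Counting elliptic helices of given width and limit slope}
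From now on $d>2$. In this section we prove Theorem~\ref{thm.count}.

\subsection{Reduction to a lattice problem}
Let $\theta$ be irrational, and regard $\rk$ and $\chi$ as functions on $\Lambda=\Z+\Z\theta$.

\begin{lemma}\label{lem.lattice}
Suppose $x>0$ and $x,\alpha x\in\Lambda$. Put $h=\chi(x,\alpha x)$. Then $\theta\in K$ and $\alpha^ix\in\Lambda$ for all $i$. Extending $\chi$ to $K$ by linearity, we have, for $u,y,z\in K$,
\begin{equation}\label{eq.chi}
\chi(uy,uz)=u\bar u\,\chi(y,z),\qquad \chi(x,ux)=h\,\frac{u-\bar u}{\alpha-\alpha^{-1}}.
\end{equation}
Moreover,
\begin{equation}\label{eq.rank}
\rk(\alpha^ix)=\frac{x}{\bar\theta-\theta}\,\alpha^i+\frac{h}{x(\alpha-\alpha^{-1})}\,\alpha^{-i}.
\end{equation}
In particular, if $h>0$, then all these ranks are positive if and only if $\theta<\bar\theta$.
\end{lemma}

\begin{proof}
Write $x=e-r\theta$ and $\alpha x=e'-r'\theta$. Then $(r'-\alpha r)\theta=e'-\alpha e$. As $\alpha$ is irrational and $x\neq0$, the numbers $r'-\alpha r$ and $e'-\alpha e$ are not both zero. Hence $\theta\in K$. All powers of $\alpha$ lie in $\Z+\Z\alpha$, so $\alpha^ix\in\Lambda$. Checking on the basis $-\theta,1$ gives
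\[
\chi(y,z)=\frac{y\bar z-\bar yz}{\bar\theta-\theta},\qquad \rk(y)=\frac{y-\bar y}{\bar\theta-\theta},
\]
and the formulas follow.
\end{proof}

Define
\[
H=H(d,\theta)=\{x>0 : x\text{ and }\alpha x\text{ are primitive elements of }\Lambda,\ \chi(x,\alpha x)=d\}.
\]
The argument following Lemma~\ref{lem.numerics} shows that $\alpha H=H$. An \emph{orbit} will mean an orbit of $\alpha^{\Z}$ on $H$.

\begin{lemma}\label{lem.dictionary}
If $\theta\in K$ and $\theta<\bar\theta$, then $\uE\mapsto\rk_\theta\cE_0$ induces a bijection from the numerical classes counted by $N(d,\theta)$ to the set of orbits. For all other $\theta$ we have $N(d,\theta)=0$.
\end{lemma}

\begin{proof}
The classes of an elliptic helix are $v_i=\alpha^iv_++\alpha^{-i}v_-$, with $v_\pm\in\mathbb{R}^2$ independent. Its negative limit slope is the slope of $v_-$. This equals $\theta$ exactly when $\rk_\theta v_i=\alpha^ix$ for some $x$. In that case $x>0$, because the slopes increase, so $\theta$ is irrational and $x\in H$. Lemma~\ref{lem.lattice} then gives $\theta\in K$ and $\theta<\bar\theta$.

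Conversely, if $\theta<\bar\theta$ and $x\in H$, then all $\alpha^ix$ have positive rank. They are the classes of an elliptic helix by Lemma~\ref{lem.numerics}(1) and Theorem~\ref{thm.CN}. Shifting multiplies $x$ by a power of $\alpha$, and a twist preserves $\theta$ only if it has degree zero.
\end{proof}

Given $x\in H$, choose $z\in\Lambda$ with $\chi(x,z)=1$. Then
\begin{equation}\label{eq.a}
\alpha x=ax+dz,\qquad \gcd(a,d)=1.
\end{equation}
Adding a multiple of $x$ to $z$, we arrange that $0<a<d$.

\subsection{A Markov-type equation}
The next lemma is proved by the classical descent for Markov's equation.

\begin{lemma}\label{lem.descent}
Let $(p,q)$ be a positive solution of \eqref{eq.markov} and let $m=\gcd(p,q)$. Then $m\mid d$. Writing $(p,q,d)=m(P,Q,n)$, we have:
\begin{enumerate}
\item $m$ divides $P$ or $Q$;
\item $n$ divides $P^2+Q^2$, is prime to $mPQ$, and is not divisible by $4$.
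\end{enumerate}
\end{lemma}

\begin{proof}
Consider all integer solutions $(p,q,d)$ with $d\geq1$. For each of them $m^2\mid d^2$, so $m\mid d$. Replacing $(p,q,d)$ by one of
\[
(q,p,d),\qquad(-p-dq,\,q,\,d),\qquad(-p,\,q,\,d-pq)
\]
gives another solution with the same $m$. These moves preserve, in both directions, the property that $m^2$ divides $p$ or $q$. This property is obvious when $pq=0$, so for (1) it suffices to reduce to that case.

Suppose $pq<0$, with $|p|\geq|q|$, and put $p'=-p-dq$. Then $pp'=q^2-d^2$. If $q^2\leq d^2$, then $p'q\geq0$; otherwise $|p'|<|p|$. Hence finitely many moves of the first two kinds lead to $pq\geq0$. If $pq>0$, the third move replaces $d$ by $d-pq=(p^2+q^2)/d$, which is positive and smaller. Induction on $d$ proves (1).

The equation $P^2+Q^2+mnPQ=n^2$ shows that $n\mid P^2+Q^2$. As $P$ and $Q$ are coprime, $n$ is prime to $PQ$ and $4\nmid n$. By (1), $n$ is also prime to $m$.
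\end{proof}

\begin{proposition}\label{prop.solutions}
Let $x\in H$ and let $a$ be as in \eqref{eq.a}. The elements $y\in H$ with $x<y<\alpha x$ are exactly the numbers
\begin{equation}\label{eq.y}
y=\frac{p+q\alpha}{d}\,x,
\end{equation}
where $(p,q)$ is a positive solution of \eqref{eq.markov} with $d\mid p+aq$. Here $q=\chi(x,y)$.
\end{proposition}

\begin{proof}
Each $y\in\Lambda$ has the form \eqref{eq.y} with integers $p=\chi(y,\alpha x)$ and $q=\chi(x,y)$. Conversely, for integers $p,q$, the number \eqref{eq.y} equals $\frac{p+aq}{d}x+qz$, so it lies in $\Lambda$ exactly when $d\mid p+aq$.

Put $u=y/x$. By \eqref{eq.chi}, the condition $\chi(y,\alpha y)=d$ means $u\bar u=1$, which is \eqref{eq.markov}. In that case
\begin{equation}\label{eq.pq}
q=d\,\frac{u-u^{-1}}{\alpha-\alpha^{-1}},\qquad p=d\,\frac{\alpha u^{-1}-\alpha^{-1}u}{\alpha-\alpha^{-1}}.
\end{equation}
Together with \eqref{eq.y}, this shows that $1<u<\alpha$ if and only if $p,q>0$.

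It remains to prove that $y$ and $\alpha y$ are then automatically primitive elements of $\Lambda$. In the notation of Lemma~\ref{lem.descent},
\[
y=\frac{P+aQ}{n}\,x+mQ\,z.
\]
Suppose a prime $\ell$ divides both coefficients. Then $\ell\mid P+aQ$, so $\ell\nmid Q$, and hence $\ell\mid m$. Lemma~\ref{lem.descent}(1) gives $\ell\mid P$. Thus $\ell\mid a$, contrary to $\gcd(a,d)=1$.

The number $\alpha y$ is given by the same formula with $(P,Q)$ replaced by $(P',Q')=(-Q,P+dQ)$. These are coprime, and $m$ divides one of them. Moreover $n\mid P'+aQ'$, because $Q(P'+aQ')\equiv-Q^2-P^2\equiv0\pmod n$. So $\alpha y\in\Lambda$, and the same argument shows that it is primitive.
\end{proof}

\subsection{The number of orbits}

\begin{proposition}\label{prop.two}
The set $H$ has at most two orbits.
\end{proposition}

\begin{proof}
Otherwise there are $x_1<x_2<x_3<x_4=\alpha x_1$ in $H$. By Proposition~\ref{prop.solutions}, for $i=1,2,3$ we have $x_{i+1}/x_i=(p_i+q_i\alpha)/d$, where $(p_i,q_i)$ is a positive solution of \eqref{eq.markov} and $q_i=\chi(x_i,x_{i+1})$. Since $q_i\leq d-1<p_i\alpha$, we get
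\[
p_i+q_i\alpha>q_i(\alpha^{-1}+\alpha)=dq_i.
\]
Multiplying these three inequalities gives $q_1q_2q_3<\alpha<d$.

Hence there is a prime $\ell$ whose exact power in $d$ divides none of the $q_i$. Write $d=m_in_i$ as in Lemma~\ref{lem.descent}. As $m_i\mid q_i$ and $\gcd(m_i,n_i)=1$, the prime $\ell$ divides each $n_i$. By Lemma~\ref{lem.descent}(2), $\ell\nmid q_1q_2q_3$, and if $\ell=2$ then $d\equiv2\pmod4$.

By \eqref{eq.a}, $x_4$ is a multiple of $x_1$ modulo $\ell\Lambda$. So $x_1,x_2,x_3$ span three distinct lines in $\Lambda/\ell\Lambda$. In particular $x_1,x_2$ is a basis of $\Lambda\otimes\Z_{(\ell)}$, which is therefore stable under $\alpha$. Thus
\[
\Xi(y)=\chi(y,\alpha y)
\]
is a binary quadratic form with coefficients in $\Z_{(\ell)}$. Since $\alpha$ has trace $d$ and determinant $1$, the discriminant of $\Xi$ in a basis of $\Lambda$ is $d^2-4$.

Now $\Xi(x_i)=d$, so $\Xi$ vanishes modulo $\ell$ on three distinct lines. Its coefficients are therefore divisible by $\ell$. Hence $\ell\mid d^2-4$, so $\ell=2$ and $d/2$ is odd. The form $\Xi/2$ is odd on all three nonzero elements of $\Lambda/2\Lambda$. So all its coefficients are odd, and its discriminant is odd. But that discriminant is $(d/2)^2-1$, which is even.
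\end{proof}

For a quadratic irrational $\theta$, let $U$ be the group of positive $\eta\in\Q(\theta)$ with $\eta\bar\eta=1$ and $\eta\Lambda=\Lambda$. It is the stabilizer in $SL_2(\Z)$ of the half-plane $\rk_\theta>0$.

\begin{lemma}\label{lem.units}
Suppose $x\in H$, and let $a$ be as in \eqref{eq.a}. Then $U$ is generated by $\alpha$ if $a^2\equiv-1\pmod d$, and by $\alpha^2$ otherwise.
\end{lemma}

\begin{proof}
From \eqref{eq.a} we compute $\alpha z=\alpha x-az-\frac{1+a^2}{d}x$. So $\alpha\in U$ exactly when $d\mid 1+a^2$, while $\alpha^2=d\alpha-1$ always lies in $U$.

Any $\eta\in U$ permutes the orbits, so $\eta^2\in\alpha^\Z$ by Proposition~\ref{prop.two}. If $\eta\notin\alpha^\Z$, then $\alpha^{1/2}x\in H$. By \eqref{eq.pq}, the corresponding solution has $p=q$, so $(d+2)p^2=d^2$. This forces $d+2\mid4$, which is impossible.
\end{proof}

\begin{proposition}\label{prop.width}
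For each irrational $\theta$, there is at most one $d>2$ with $H(d,\theta)\neq\emptyset$.
\end{proposition}

\begin{proof}
Suppose $x\in H(d,\theta)$ and $y\in H(d',\theta)$ with $d<d'$, and let $\alpha'$ correspond to $d'$. The group $U$ depends only on $\theta$. So Lemma~\ref{lem.units} shows that $\alpha'=\alpha^2$ generates $U$. Thus $d'=d^2-2$, and $-1$ is a square modulo $d'$.

If $d$ is odd, then $d'\equiv3\pmod4$. If $4\mid d$, then $d'/2\equiv3\pmod4$. In both cases $-1$ is not a square modulo $d'$. Hence $d\equiv2\pmod 4$, and so $d'\equiv2\pmod4$. Write $y$ in the form \eqref{eq.y} with $p,q\in\Z$. Then
\[
d'=\chi(y,\alpha^2y)=d\,\chi(y,\alpha y)=p^2+q^2+dpq\equiv(p+q)^2\pmod4,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.count}]
(1) Suppose $x\in H$. Both $(x,z)$ and $(-\theta,1)$ are bases of $\Lambda$ on which $\chi=1$. So $\theta$ is $SL_2(\Z)$-equivalent to $-x/z=d/(a-\alpha)$. Conversely, such an equivalence provides a basis $(x,z)$ of $\Lambda$ with $\chi(x,z)=1$ satisfying \eqref{eq.a}. Changing both signs if necessary, we get $x\in H$. Now apply Lemma~\ref{lem.dictionary} and Proposition~\ref{prop.solutions}, noting that every orbit other than that of $x$ meets the interval $(x,\alpha x)$ exactly once.

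(2) This follows from Lemma~\ref{lem.dictionary} and Propositions~\ref{prop.two} and~\ref{prop.width}.

(3) A positive solution is necessary by (1). Given one, Lemma~\ref{lem.descent} shows that $-P/Q$ is a unit modulo $n$. Lift it to a unit $a$ modulo $d$ with $0<a<d$. Then $d\mid p+aq$, and $\theta=d/(a-\alpha)$ satisfies $\theta<0<\bar\theta$. So $N(d,\theta)=2$.

For the count, take a solution with $p\geq q\geq1$ and $d\leq T$, and put $e=d-pq>0$. Then
\[
p^2+q^2-epq=e^2.
\]
The case $e=1$ gives only $d=2$. The case $e=2$ gives $p=q+2$ and $d=(q+1)^2+1$, which accounts for $\sqrt T+O(1)$ values of $d$.

Suppose $e\geq3$. As $2p^2>epq$, we have $T>pq>eq^2/2$, so $\min(e,q)\leq(2T)^{1/3}$. If $e$ is fixed, the solution is determined by the algebraic integer $p-q(e+\sqrt{e^2-4})/2$, which has norm $e^2$. If $q$ is fixed, it is determined by $d-p(q+\sqrt{q^2+4})/2$, which has norm $q^2$. In either case this number lies in a fixed real quadratic field, and both its conjugates are $O(T^2)$.

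In a quadratic field, the number of ideals of a given norm is at most the number of divisors of that norm. Each ideal has $O(\log T)$ generators of the stated size, uniformly in the field, because a fundamental unit is at least $(1+\sqrt5)/2$. So there are $O_\varepsilon(T^{1/3+\varepsilon})$ solutions with $e\geq3$.
\end{proof}

\begin{example}
Reversing the descent in Lemma~\ref{lem.descent} produces all solutions of \eqref{eq.markov}. The widths $2<d\leq100$ for which uniqueness can fail are
\[
5,\ 10,\ 13,\ 17,\ 26,\ 30,\ 34,\ 37,\ 50,\ 53,\ 58,\ 65,\ 68,\ 82,\ 89.
\]
The values $5$, $10$, $17$ were found in \cite[Section 6]{CN2}. For $d=13$, take $(p,q)=(1,8)$ and $a=8$. We obtain the helices with initial classes $(1,0),(8,13)$ and $(1,-1),(5,8)$. They lie in different numerical classes, and both have $\theta=-(3+\sqrt{165})/6$.
\end{example}

\section{Covers of $\Pd$ by noncommutative elliptic curves}
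In this section we deduce Theorem~\ref{thm.covers} from the preceding results.

\subsection{The spaces $\Ct$ and $\Pd$}
The heart $\Ct\subset D^b(X)$ consists of the objects $\cA\oplus\cB[1]$, where $\cA$ is a sum of semistable sheaves of slopes $>\theta$ and $\cB$ is a sum of semistable bundles of slopes $\leq\theta$. The function $\rk_\theta$ is nonnegative on $\Ct$. If $\theta$ is irrational, its values on nonzero objects are exactly the positive elements of $\Lambda$. For $\cE,\cF\in\Ct$, Serre duality gives
\begin{equation}\label{eq.serre}
\begin{gathered}
\Ext^1(\cE,\cF)\cong\Hom(\cF,\cE)^*,\\
\chi([\cE],[\cF])=\dim\Hom(\cE,\cF)-\dim\Hom(\cF,\cE).
\end{gathered}
\end{equation}

If $\theta$ is irrational and $\theta'$ is $SL_2(\Z)$-equivalent to $\theta$, then an autoequivalence of $D^b(X)$ restricts to an equivalence $\Ct\simeq{\sf C}^{\theta'}$ \cite{PS,Po}. It preserves $\chi$ and $c$, and it identifies $\rk_{\theta}$ with a positive multiple of $\rk_{\theta'}$. For quadratic $\theta$, a M\"obius transformation with its pole between $\theta$ and $\bar\theta$ reverses their order. So we may always normalize to $\theta<\bar\theta$.

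Let $S=k\langle t_1,\dots,t_d\rangle/(t_1^2+\dots+t_d^2)$. This is a graded coherent domain, and the trivial module has the resolution
\begin{equation}\label{eq.koszul}
0\longrightarrow S(-2)\longrightarrow S(-1)^d\longrightarrow S\longrightarrow k\longrightarrow0
\end{equation}
on either side \cite{Zh,Pi}. The category $\Pd$ is the quotient of the category of coherent $S$-modules by the finite-dimensional ones. We write $\pi$ for the quotient functor. The objects $\cO(i)=\pi S(i)$ form a helix of width $d$.

Let $M$ be a module that is bounded below, with finite-dimensional components. By \eqref{eq.koszul}, the complexes
\begin{equation}\label{eq.tor}
0\longrightarrow M_{n-1}\longrightarrow M_n^d\longrightarrow M_{n+1}\longrightarrow0
\end{equation}
compute $\Tor^S_\bullet(M,k)$. Minimal resolutions then give three consequences.
\begin{itemize}
\item $M$ is free if \eqref{eq.tor} is exact in the middle for all $n$.
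\item $M$ is coherent if and only if \eqref{eq.tor} is exact for $n\gg0$.
\item If $M$ is coherent, then for all $n\gg0$ there is an exact sequence
\begin{equation}\label{eq.tail}
0\longrightarrow S(-n-1)^{a_n}\longrightarrow S(-n)^{b_n}\longrightarrow M_{\geq n}\longrightarrow0.
\end{equation}
\end{itemize}
We have $\dim S_n=(\alpha^{n+1}-\alpha^{-n-1})/(\alpha-\alpha^{-1})$. Hence
\[
\rho(\pi M)=\lim_{n\to\infty}\frac{\dim M_n}{\dim S_n}
\]
is an additive function on $\Pd$ with $\rho(\cO(i))=\alpha^i$ (compare \cite{SS}). By \eqref{eq.tail} and the irrationality of $\alpha$, it vanishes only on the zero object.

\subsection{Covers and helices}
A helix $\uE$ of width $d$ in $\Ct$ defines a functor $S(i)\mapsto\cE_i$ on free modules of finite rank. This extends uniquely to a right exact functor $-\otimes_S\uE$ on coherent modules, as in \cite[Section 7.2]{CN2}. By \eqref{eq.euler} and \eqref{eq.koszul}, this functor and its left derived functors $\Tor_j(-,\uE)$ vanish on finite-dimensional modules. They therefore descend to $\Pd$. Every cover arises in this way, from the helix $\cE_i=f^*\cO(i)$.

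For $\cF\in\Ct$, define the $S$-module
\[
\Gamma(\cF)=\bigoplus_{n\in\Z}\Hom(\cE_{-n},\cF).
\]

\begin{proposition}\label{prop.exact}
The functor $f^*\colon\Pd\to\Ct$ defined by $\uE$ is exact if and only if, for each $\cF\in\Ct$,
\begin{equation}\label{eq.vanish}
\Hom(\cF,\cE_i)=0\quad\text{for }i\ll0.
\end{equation}
In this case $f_*\cF=\pi(\Gamma(\cF)_{\geq0})$ defines an exact right adjoint of $f^*$.
\end{proposition}

\begin{proof}
Suppose $f^*$ is exact. As $S$ is a domain, each nonzero linear combination of the $t_j$ gives a monomorphism $\cE_i\to\cE_{i+1}$. Thus $\dim\Hom(\cF,\cE_i)$ is nondecreasing in $i$, and so it is constant for $i\ll0$. For such $i$, all the maps
\[
t_1-\lambda t_2\colon\Hom(\cF,\cE_i)\longrightarrow\Hom(\cF,\cE_{i+1}),\qquad\lambda\in k,
\]
are bijective, as is $t_2$. So $t_2^{-1}t_1$ has no eigenvalue, and these spaces are zero.

Conversely, assume \eqref{eq.vanish}, and let $M$ be coherent. By \eqref{eq.tail}, the object $\Tor_1(M,\uE)\cong\Tor_1(M_{\geq n},\uE)$ embeds in $\cE_{-n-1}^{a_n}$ for all $n\gg0$. So it is zero, and $f^*$ is exact.

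By \eqref{eq.serre}, condition \eqref{eq.vanish} says that $\Ext^1(\cE_{-n},\cF)=0$ for $n\gg0$. Hence the complex \eqref{eq.tor} for $\Gamma(\cF)$ is exact for $n\gg0$, so $f_*$ is well defined. The same vanishing shows that $f_*$ is exact. Finally,
\begin{align*}
\Hom(\pi M,f_*\cF)&=\varinjlim_n\Hom_S(M_{\geq n},\Gamma(\cF))\\
&=\varinjlim_n\Hom(M_{\geq n}\otimes_S\uE,\cF)=\Hom(f^*\pi M,\cF).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem.ranks}
Let $f$ be a cover, let $\cE_i=f^*\cO(i)$, and put $x=\rk_\theta\cE_0$. Then $\theta\in K\setminus\Q$, $x>0$, and $\rk_\theta\cE_i=\alpha^ix$. Moreover $h=\chi(x,\alpha x)$ is positive, and $f^*$ is faithful.
\end{lemma}

\begin{proof}
The sequence $\rk_\theta\cE_i$ is a linear combination of $\alpha^i$ and $\alpha^{-i}$. It is nonnegative, and it is nondecreasing because $\cE_i$ embeds in $\cE_{i+1}$. So it is bounded as $i\to-\infty$, and therefore equals $\alpha^ix$.

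If $\theta$ were rational, this would force $x=0$. On the objects of $\Ct$ with $\rk_\theta=0$, the integer-valued function $-\rk$ is positive except at zero. Repeating the argument with $-\rk$ would give $\cE_i=0$ for all $i$, so $f^*=0$. Thus $\theta$ is irrational, and then $x>0$ because $f^*\neq0$. Lemma~\ref{lem.lattice} gives $\theta\in K$.

For $i\ll0$, \eqref{eq.serre} and \eqref{eq.vanish} give $\chi(\alpha^ix,x)=\dim\Hom(\cE_i,\cE_0)>0$. So $h>0$ by \eqref{eq.chi}. Finally, \eqref{eq.tail} shows that $\rk_\theta\circ f^*=x\rho$. The exact functor $f^*$ thus kills no nonzero object, so it is faithful.
\end{proof}

\begin{lemma}\label{lem.free}
In the notation of Lemma~\ref{lem.ranks}, let $\cF\in\Ct$ satisfy $\rk_\theta\cF=\alpha^jx/c$, where $c$ is a positive integer. Then $\rho(f_*\cF)=\alpha^{j-1}h/c$. If $\Hom(\cE_l,\cF)=0$ for some $l$, then $\Gamma(\cF)$ is a finite direct sum $\bigoplus_sS(j_s)$, and
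\begin{equation}\label{eq.sum}
\frac hc=\sum_s\alpha^{j_s-j+1}.
\end{equation}
\end{lemma}

\begin{proof}
For $n\gg0$, \eqref{eq.chi} gives
\[
\dim\Gamma(\cF)_n=\frac1c\,\chi(\alpha^{-n}x,\alpha^jx)=\frac hc\dim S_{n+j-1}.
\]
This proves the first assertion. If $\Hom(\cE_l,\cF)=0$, the epimorphisms in \eqref{eq.euler} show that $\Hom(\cE_i,\cF)=0$ for all $i\geq l$. So $\Gamma(\cF)$ is bounded below, and it is coherent. By left exactness of $\Hom(-,\cF)$, its complexes \eqref{eq.tor} are exact in the middle, so it is free. Computing $\rho$ gives \eqref{eq.sum}.
\end{proof}

\subsection{Existence of covers}

\begin{proof}[Proof of Theorem~\ref{thm.covers}, existence and part (1)]
Let $f$ be a cover, with notation as in Lemma~\ref{lem.ranks}. That lemma gives $\theta\in K\setminus\Q$ and $x,\alpha x\in\Lambda$. We must show that $h\geq dc$ for each value $c$ of the sequence $c(\alpha^ix)$. This sequence is periodic, by the proof of Lemma~\ref{lem.numerics}(3), so $c=c(\alpha^jx)$ for arbitrarily negative $j$.

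By \eqref{eq.rank}, the rank of $\cE_j$ is positive for $j\ll0$, and the slope $\mu_j$ of its class tends to $\theta$ from above as $j\to-\infty$. Write $\cE_0=\cA\oplus\cB[1]$. Fix such a $j$, with $c(\alpha^jx)=c$, for which $\mu_j$ is smaller than all slopes occurring in $\cA$. Then every stable bundle $\cF$ of slope $\mu_j$ lies in $\Ct$, has $\rk_\theta\cF=\alpha^jx/c$, and satisfies $\Hom(\cE_0,\cF)=0$.

We claim that $\cF$ can be chosen with $\Hom(\cE_j,\cF)\neq0$. As $\mathcal{G}$ runs over the indecomposable summands of $\cE_j$, the numbers $\chi([\mathcal{G}],[\cF])$ sum to zero. If one of them is positive, then any $\cF$ will do, by \eqref{eq.serre}. Otherwise they all vanish. Then $\cE_j$ is a semistable bundle of slope $\mu_j$, and we take a stable quotient of that slope.

For this $\cF$, some $j_s$ in Lemma~\ref{lem.free} is at least $j$. So $h/c\geq\alpha>d-1$ by \eqref{eq.sum}. As $h/c$ is an integer, $h\geq dc$.

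Conversely, let $\theta\in K\setminus\Q$, and let $x$ satisfy the conditions in (1). Normalize so that $\theta<\bar\theta$. Then all $\alpha^ix$ have positive rank. By Lemma~\ref{lem.numerics}(1) and Theorem~\ref{thm.exist}, they are the classes of a helix of semistable bundles. Its slopes exceed $\theta$ and tend to $\theta$ as $i\to-\infty$. So it is a helix in $\Ct$ satisfying \eqref{eq.vanish}, and it defines the required cover.

It remains to find one such $x$ for each $\theta\in K\setminus\Q$. The form $\chi(y,\alpha y)$ on $K$ is a nonzero multiple of the norm, so it is indefinite. After clearing denominators, there is $y>0$ with $y,\alpha y\in\Lambda$ and $h_0=\chi(y,\alpha y)>0$. Take $x=dy$. Then $\chi(x,\alpha x)=d^2h_0$, while $c(\alpha^ix)=d\,c(\alpha^iy)\leq dh_0$.
\end{proof}

\subsection{Classification of double covers}

\begin{proof}[Proof of Theorem~\ref{thm.covers}, parts (2) and (3)]
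Normalize so that $\theta<\bar\theta$, and keep the notation of Lemma~\ref{lem.ranks}.

Suppose first that $f$ is a double cover. The map $\cO\to f_*f^*\cO$ is a monomorphism because $f^*$ is faithful. Lemma~\ref{lem.free} then gives $h\alpha^{-1}=1+\alpha^m$ for some $m$. So $h=\alpha+\alpha^{m+1}$ equals its own conjugate. This forces $m=-2$ and $h=d$.

Next suppose $h=d$. For $j\ll0$ we have $\Hom(\cE_0,\cE_j)=0$ by \eqref{eq.vanish}, so Lemma~\ref{lem.free} applies to $\cF=\cE_j$ with $c=1$. As $d<2\alpha<\alpha^2$, equation \eqref{eq.sum} shows that no $j_s$ exceeds $j$ and at most one equals $j$. Therefore $\operatorname{End}\cE_j=\Gamma(\cE_j)_{-j}=k$. Since $\cE_j$ has positive rank, it is a simple bundle.

For $j\ll0$, the maps $t_1,\dots,t_d\colon\cE_{j-1}\to\cE_j$ are linearly independent by faithfulness, so they form a basis of the Hom-space. By Theorem~\ref{thm.CN}, the pair $(\cE_{j-1},\cE_j)$ extends to a two-periodic elliptic helix with classes $\alpha^ix$. That helix lies in $\Ct$, and by Remark~\ref{rem.helix} it is isomorphic to $\uE$. So $f$ is induced by an elliptic helix, and $f_*$ is the functor constructed in \cite{CN2}.

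Conversely, let $\uE$ be a two-periodic elliptic helix of width $d$ with negative limit slope $\theta$. It satisfies \eqref{eq.vanish}, so it defines a cover. As $\Hom(\cE_1,\cE_0)=0$, the module $\Gamma(\cE_0)$ is free. Its Hilbert series is
\[
1+\frac{dt}{1-dt+t^2}=\frac{1+t^2}{1-dt+t^2}.
\]
So $\Gamma(\cE_0)\cong S\oplus S(-2)$, with the first summand generated by the identity of $\cE_0$. Hence $f$ is a double cover. This proves (2) and the first assertion of (3).

Helices with the same ranks and degrees give equivalent covers \cite[Proposition 1.5]{CN2}, and shifting a helix corresponds to a graded shift on $\Pd$. By Lemma~\ref{lem.dictionary}, it remains to show that equivalent double covers determine the same orbit in $H$.

An autoequivalence of $\Pd$ takes $\cO$ to some $\cO(m)$ \cite[Proposition 1.6]{CN2}, so it multiplies $x$ by $\alpha^m$. An autoequivalence of $\Ct$ preserves $\chi$, by \eqref{eq.serre}. It therefore acts on the quotient $\Z^2$ of $K_0(\Ct)=K_0(X)$ by the radical of $\chi$, through an element of $SL_2(\Z)$. It preserves the set of classes of nonzero objects, hence the half-plane $\rk_\theta>0$. So it multiplies $x$ by an element of $U$, which is a power of $\alpha$ by Lemma~\ref{lem.units}.
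\end{proof}

\end{document}
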